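\documentclass[10pt,reqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Ah}{\hat A}
\newcommand{\one}{\mathbf 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calE}{\mathcal E}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Greedy lossy Lempel--Ziv coding of arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the greedy Lempel--Ziv algorithm with exact matching replaced by approximate matching against the text already reproduced. The input is cut at a sparse random set of points, ties between longest matches are broken at random, and each short word is counted as having occurred once in advance. We show that on every individual sequence this algorithm asymptotically does as well as any block code obeying the same distortion constraint. It follows that its rate converges almost surely to the rate-distortion function for every stationary ergodic source on a finite alphabet, with no mixing condition. The decoder is the usual lossless one and shares no randomness with the encoder. For Hamming distortion and sources whose conditional probabilities are bounded below, the cuts and the random tie-breaking are enough by themselves. For memoryless sources with a smooth rate-distortion function, the redundancy after $N$ letters is $O(\log\log N/\log N)$ per letter. \\
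AMS 2020 Subject Classification: Primary 94A34, Secondary 68P30, 60C05. \\
Key words and phrases: Lempel--Ziv algorithm; universal lossy compression; individual sequences; reinforcement.
\end{abstract}

\section{Introduction}

In \cite{ZL77}, Ziv and Lempel introduced a compression algorithm which divides its input into phrases, each being the longest stretch that can be copied from the text already sent. It needs no knowledge of the source, and it attains the entropy rate of every stationary ergodic source \cite{WZ94}. If a distortion $D$ per letter is allowed, the best possible rate is the rate-distortion function $R(D)$, and the obvious thing to try is to copy the longest stretch which matches approximately. An algorithm of this type was analysed by Steinberg and Gutman \cite{SG}. However, {\L}uczak and Szpankowski \cite{LS} and Yang and Kieffer \cite{YK98} showed that if the text being searched is distributed like the source, then the rate is in general strictly greater than $R(D)$. The difficulty is that a good lossy codebook does not resemble the source; see the survey \cite{DK}.

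Several ways round this have been found. Kontoyiannis \cite{K99} attained $R(D)$ for memoryless sources by searching many random databases known to both encoder and decoder. The gold-washing algorithm \cite{ZW,ZY} refines a block codebook by trying out random codewords. The natural type selection of Zamir and Rose \cite{ZR} repeatedly generates a new random codebook from the statistics of the words which matched; see \cite{ER} for sources with memory and \cite{WeZ} for a bandit approach. Santhanam and Modha \cite{SM} treated an idealised form of a lossy parsing algorithm for a binary memoryless source with known law. There are also codes which are universal for all ergodic sources or all individual sequences \cite{OS,YK96,Ziv14,M23}, but they obtain the reproduction from a separate quantiser, an exhaustive search or a shared random codebook.

In this paper we return to the question of whether approximate matching against the past can itself be made universal, as exact matching is. The lack of a lossy algorithm with the simplicity of that of \cite{ZL77} was noted by Berger and Gibson \cite{BG}, and in \cite{SM} the choice among the approximate matches is singled out as the unresolved point. We will show that it is enough to choose a longest match at random, provided that phrases may not cross a sparse random set of cut points and that short words are available from the start. The resulting algorithm attains $R(D)$ for every stationary ergodic source. We deduce this from a bound for individual sequences, so that no independence or mixing enters the proof.

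The cuts matter because two of them occasionally fall close together. The short phrase between them has many matches, and picking one at random selects a word in proportion to the number of times it has occurred. Useful short words are therefore reinforced. Occasionally several short phrases occur in a row, and these runs write long words into the text. We will show that there are soon enough such words for the greedy search to be optimal. The idea that the matching words tend towards a good codebook is that of \cite{ZR}, and according to \cite{SM} a random choice among matches was also first suggested by Zamir and Rose.

\section{Our algorithm and results}\label{model}

Let $A$ and $\Ah$ be finite sets, the source and reproduction alphabets, with $\beta=|\Ah|\geq 2$. Let $\rho:A\times\Ah\to[0,\infty)$ satisfy $\min_{\hat a}\rho(a,\hat a)=0$ for each $a\in A$, and fix $D>0$. We extend $\rho$ to pairs of words of equal length by summing over letters. Logarithms are to base $2$ unless indicated, and $x_i^j$ denotes $(x_i,\ldots,x_j)$. For $a\in A^j$ the distortion ball is
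$$B(a)=\{z\in\Ah^j:\rho(a,z)\leq jD\}.$$
Balls are non-empty, and if $z\in B(a)$ and $z'\in B(a')$ then $zz'\in B(aa')$. Given an input $x=(x_1,x_2,\ldots)$ we write $B_{u,j}=B(x_{u+1}^{u+j})$.

We let $0$ be a \emph{cut}, and we let each integer $n\geq1$ be a cut independently with probability
$$p_n=(\log(n+3))^{-2}.$$
A cut at $n$ separates $x_n$ from $x_{n+1}$. The encoder builds a reproduction $Y_1,Y_2,\ldots$ in $\Ah$. For a word $z$ of length $|z|$, let $m_n(z)$ be the number of occurrences of $z$ in $Y_1^n$, overlaps being allowed. Put $J(0)=1$ and $J(n)=\max\{1,\lfloor\frac12\log_\beta n\rfloor\}$ for $n\geq1$. The \emph{weight} of $z$ at time $n$ is
$$w_n(z)=m_n(z)+\one\{|z|\leq J(n)\}.$$

Suppose that $Y_1^n$ has been built, and let $c$ be the first cut after $n$. The next phrase is formed as follows.
\begin{enumerate}
\item Find the largest $\ell\leq c-n$ for which $B_{n,\ell}$ contains a word of positive weight.
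\item Choose $z\in B_{n,\ell}$ with probability proportional to $w_n(z)$, and set $Y_{n+1}^{n+\ell}=z$.
\end{enumerate}
Thus we pick uniformly among the occurrences of longest matches, each short word having one fictitious occurrence. We call this the \emph{primed} algorithm. The \emph{plain} algorithm has $w_n=m_n$ instead; if it finds no match of any length, it takes $\ell=1$ and uses a fixed letter at distortion zero from $x_{n+1}$.

The encoder sends $\ell$, using at most $2\log\ell+1$ bits, and a flag saying whether $z$ occurs in $Y_1^n$. It then sends a position at which $z$ occurs or, if there is none, the letters of $z$. In the latter case $\ell\leq J(n)$, so the phrase always costs at most
\begin{equation}\label{bits}\log(n+\beta)+2\log\ell+3\end{equation}
bits. The decoder only copies and appends; it does not need to know $\rho$, $D$, the cuts or the random choices. Whenever a phrase ends at $n$ we have $\rho(x_1^n,Y_1^n)\leq nD$. We let $\Lambda_N$ be the number of bits sent for the phrases which end at or before $N$.

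To state a result for an individual sequence we need a benchmark. For a block length $k$, an offset $s\in\{0,\ldots,k-1\}$ and a probability vector $q$ on $\Ah^k$, let
$$F_N(k,s,q)=\sum_{t\geq0:\;s+(t+1)k\leq N}-\log q(B_{s+tk,k}),$$
and define
$$R(x,D)=\inf_{k\geq1}\;\limsup_{N\to\infty}\;\frac1N\min_s\inf_qF_N(k,s,q).$$
Measuring codes by the probabilities of balls goes back to \cite{Kieffer,KZ}. By Kraft's inequality, $R(x,D)$ is at most the rate on $x$ of any variable-length block code, of fixed block length, which reproduces each block within distortion $D$ per letter. This remains true if the code is chosen with knowledge of $x_1^N$. Our main result is the following.

\begin{thm}\label{individual}
For every sequence $x$, the primed algorithm satisfies
$$\limsup_{N\to\infty}\frac{\Lambda_N}{N}\leq R(x,D)$$
almost surely.
\end{thm}

When the input is a random process $X$, we take it to be independent of the encoder's randomness. If $X$ is stationary, its rate-distortion function is
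$$R(D)=\lim_{k\to\infty}\frac1k\min\{I(X_1^k;Z):\E\rho(X_1^k,Z)\leq kD\},$$
where $I$ is mutual information and $Z$ takes values in $\Ah^k$.

\begin{thm}\label{ergodic}
If $X$ is stationary and ergodic, then the primed algorithm satisfies $\Lambda_N/N\to R(D)$ almost surely.
\end{thm}

The only purpose of the priming is to make every short word available. For many sources the cuts do this unaided.

\begin{thm}\label{plain}
Assume that for each $\hat a\in\Ah$ there is $a\in A$ with $B(a)=\{\hat a\}$. Let $X$ be stationary and ergodic, and assume that for some $\delta>0$ we have $\pr(X_n=a\mid X_1^{n-1})\geq\delta$ almost surely, for all $n$ and all $a\in A$. Then the plain algorithm satisfies $\Lambda_N/N\to R(D)$ almost surely.
\end{thm}

The first assumption holds for Hamming distortion whenever $D<1$. In that case the greedy algorithm has been changed in only one respect, apart from specifying how ties are broken: phrases stop at the cuts. We do not know whether the conclusion holds with no cuts at all.

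We can also bound the speed of convergence. Write $R(P,D)$ for the rate-distortion function of the memoryless source with law $P$.

\begin{thm}\label{redundancy}
Let $X$ be memoryless with a strictly positive law $P$. Assume that $R(P,D)>0$ and that $R(\cdot,D)$ is twice differentiable at $P$. Then there is a constant $C$ such that, almost surely, the primed algorithm satisfies
$$\frac{\Lambda_N}{N}\leq R(P,D)+C\,\frac{\log\log N}{\log N}$$
for all large $N$.
\end{thm}

This is the order predicted heuristically in \cite{K99} for the algorithm with many databases, and the order given in \cite{SM} for the idealised algorithm studied there.

In section \ref{short} we show that the weights of short words keep up with any fixed probability law, whatever the input. In section \ref{long} we use runs of short phrases to show that long matches exist at nearly all positions, and in section \ref{rate} we count bits and prove the four theorems. First we give some examples.

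\subsection{Examples}

\subsubsection{Binary sources}

Let $A=\Ah=\{0,1\}$ with Hamming distortion, and let $X$ be memoryless with $\pr(X_1=1)=p$, where $D<p<\frac12$. Then $R(D)=h(p)-h(D)$, where $h$ is the binary entropy function. The optimal frequency of ones in the reproduction is $(p-D)/(1-2D)$ rather than $p$, which is why searching a text distributed like the source fails. Theorems \ref{ergodic}, \ref{plain} and \ref{redundancy} all apply. Theorems \ref{ergodic} and \ref{plain} also apply to any stationary Markov chain with positive transition probabilities.

\subsubsection{Finite-state encoders}

Merhav \cite{M24} considers encoders which reproduce each block of length $k$ within distortion $kD$, and then pass the reproduction through an information-lossless encoder with $S$ states. For $z\in\Ah^j$ let $\mathrm{len}(z)$ be the smallest number of bits which the lossless encoder emits on reading $z$, over all starting states. Lemma 2 of \cite{ZL78} states that
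$$\sum_{z\in\Ah^j}2^{-\mathrm{len}(z)}\leq S^2\left(1+\log(1+\beta^j/S^2)\right),$$
and the logarithm of the right hand side is $o(j)$. Take $q(z)$ proportional to $2^{-\mathrm{len}(z)}$ and let $j\to\infty$ through multiples of $k$. This shows that $R(x,D)$ is at most the upper limiting rate of the encoder on $x$. By Theorem \ref{individual}, the primed algorithm does at least as well as every such encoder.

\subsubsection{An erasure letter}

Let $A=\{0,1\}$ and $\Ah=\{0,1,e\}$, with Hamming distortion between bits and $\rho(0,e)=\rho(1,e)=D=\frac14$. Let $X$ be a sequence of independent fair bits. Then $R(D)=0$, and the primed algorithm attains this. The plain algorithm never writes $e$, so its rate is at least $1-h(\frac14)>0$. Hence the first assumption of Theorem \ref{plain} cannot simply be dropped.

\section{The short phrases}\label{short}

In this section and the next we treat both versions of the algorithm together. We fix the input $x$, a positive integer $\lambda$, and for each $j$ a strictly positive probability vector $Q_j$ on $\Ah^j$. The $Q_j$ are used only for comparison and are not known to the encoder. We realise the choices in step 2 by independent uniform random variables $U_0,U_1,\ldots$, using $U_n$ for a phrase which begins just after $n$. Note that if $c$ is a cut, then $Y_1^c$ is determined by the cuts up to $c$ and by $U_0,\ldots,U_{c-1}$.

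Let $r$ be a large integer, and let \emph{epoch} $r$ be the set $I_r=\{2^r,\ldots,2^{r+1}-1\}$. We have
\begin{equation}\label{pn}(r+3)^{-2}\leq p_n\leq r^{-2}\qquad(2^r\leq n<2^{r+2}).\end{equation}
Choose an integer $J=J_r$ with $1\leq J\leq J(2^r)$, and put
$$L=\lambda r,\qquad K=\lceil L/J\rceil.$$
Let $\calE_r$ be an event, determined by the cuts before $2^r$, on which every word of length at most $J$ has positive weight at time $2^r$. For the primed algorithm we take $\calE_r$ to be the whole sample space. We write $\E_r$ for expectation conditional on $\calE_r$, ignoring any $r$ for which this event is null. On $\calE_r$,
\begin{equation}\label{weights}1\leq w_n(z)\leq w_{n'}(z)\leq w_n(z)+n'-n\qquad(|z|\leq J,\ 2^r\leq n\leq n').\end{equation}
For a set $H$ of words, $w_n(H)$ denotes its total weight.

Call a pair $(u,j)$ a \emph{short segment} if $u$ and $u+j$ are consecutive cuts, $2^r\leq u<2^{r+2}$ and $j\leq J$. On $\calE_r$ a short segment is encoded as a single phrase, which is equal to $z\in B_{u,j}$ with probability $w_u(z)/w_u(B_{u,j})$. The following lemma says that this denominator is seldom much smaller than $2^rQ_j(B_{u,j})$.

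\begin{lem}\label{harmonic}
Summing over all short segments,
$$\E_r\sum_{(u,j)}\frac{Q_j(B_{u,j})}{w_u(B_{u,j})}\leq J(r+3).$$
\end{lem}

\begin{proof}
Condition on all the cuts, assuming that $\calE_r$ holds. Fix $j\leq J$ and $z\in\Ah^j$, and let $u$ range over the starting points of the short segments of length $j$. Each time $z$ is chosen its weight increases by at least one, so the weights at which it is chosen are distinct positive integers. There are at most $3\cdot2^r$ of them, and hence
$$\sum_u\frac{\one\{Y_{u+1}^{u+j}=z\}}{w_u(z)}\leq1+\ln(3\cdot2^r)\leq r+3.$$
Given $Y_1^u$, the term indexed by $u$ has expectation $\one\{z\in B_{u,j}\}/w_u(B_{u,j})$. Therefore
$$\E_r\sum_u\frac{\one\{z\in B_{u,j}\}}{w_u(B_{u,j})}\leq r+3,$$
where we have also averaged over the cuts. Multiply by $Q_j(z)$, and sum over $z$ and $j$.
\end{proof}

The rule for short segments is a form of geometric preferential attachment. For independent arrivals, the average of $\one\{z\in B_{u,j}\}/w_u(B_{u,j})$ is, up to normalisation, the fitness of $z$, and a bound on the limiting fitness in such models is given in \cite{Jordan}. Lemma \ref{harmonic} is a bound of this kind over a finite time and for arbitrary arrivals.

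\section{The long phrases}\label{long}

\subsection{A covering lemma}

Suppose that sets are presented one at a time and that we draw a random point from each. We will need to know that, if the draws are not too concentrated, then few of the sets avoid all the earlier points. The argument is similar in spirit to the analysis of randomised online set cover; compare \cite{AAABN}.

\begin{lem}\label{cover}
Let $H_1,\ldots,H_n$ be fixed subsets of a finite set $\mathcal Z$, and let $(\calF_t)$ be a filtration. For each $t$, let $Z_t$ be an $\calF_{t+1}$-measurable element of $H_t$, with conditional law $\nu_t$ given $\calF_t$. Let $g_t:\mathcal Z\to[0,\infty)$ be $\calF_t$-measurable, with $g_1\leq\cdots\leq g_n$ and $\sum_zg_n(z)\leq1$. Fix $W,\tau>0$. Call $t$ \emph{new} if $Z_s\notin H_t$ for all $s<t$, and \emph{spread} if $\nu_t(z)\leq Wg_t(z)$ for all $z$. Then the expected number of $t$ which are both new and spread is at most
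$$(4\tau+2)W+ne^{-\tau}.$$
\end{lem}

\begin{proof}
Let $\sigma_t=\sum_{s<t}\nu_s$. Since $(1-y)e^y\leq1$, for any fixed set $H$ the process
$$\one\{Z_1,\ldots,Z_{t-1}\notin H\}\,e^{\sigma_t(H)}$$
is a supermartingale started from $1$. Taking $H=H_t$, the probability that $t$ is new and $\sigma_t(H_t)\geq\tau$ is at most $e^{-\tau}$.

It is now enough to bound the size of the set $\mathcal T$ of spread indices $t$ with $\sigma_t(H_t)<\tau$. For $t\in\mathcal T$ let
$$G_t=\{z:\sigma_t(z)\leq2\tau Wg_t(z)\}.$$
If $z\notin G_t$ then $\nu_t(z)\leq Wg_t(z)<\sigma_t(z)/(2\tau)$. Summing over $H_t\setminus G_t$ gives $\nu_t(G_t)\geq\frac12$.

On the other hand, fix $z$ and let $t^*$ be the last $t\in\mathcal T$ with $z\in G_t$, if there is one. Then
$$\sum_{t\in\mathcal T:\;z\in G_t}\nu_t(z)\leq\sigma_{t^*}(z)+\nu_{t^*}(z)\leq(2\tau+1)Wg_n(z).$$
Summing over $z$ gives $\frac12|\mathcal T|\leq(2\tau+1)W$.
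\end{proof}

\subsection{Runs of short phrases}

For $u\in I_r$ and $1\leq\ell\leq L$, divide the interval $(u,u+\ell]$ into consecutive \emph{pieces} $(u_i,u_i+j_i]$, $1\leq i\leq K'$, all of length $J$ except that the last may be shorter. Here $u_1=u$ and $K'\leq K$, and the lengths $j_i$ depend only on $\ell$. Define
$$\kappa(u,\ell)=\sum_{i=1}^{K'}-\log Q_{j_i}(B_{u_i,j_i}),\qquad b=r-40K^2\log(r+3).$$
Call $u\in I_r$ \emph{exceptional} if for some $\ell\leq L$ we have $\kappa(u,\ell)\leq b$ but no word of $B_{u,\ell}$ occurs in $Y_1^u$.

\begin{prop}\label{exceptional}
The $\E_r$-expected number of exceptional positions in $I_r$ is $O(2^rr^{-9})$, where the implied constant depends only on $\lambda$ and $\beta$.
\end{prop}

\begin{proof}
We may assume that $b\geq0$, as otherwise no position is exceptional. Fix $\ell\leq L$ and a residue class modulo $L+1$. A \emph{trial} is a position $u\in I_r$ in this class with $\kappa(u,\ell)\leq b$. The set of trials is deterministic, and the intervals $[u,u+\ell]$ belonging to different trials are disjoint.

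We say that the trial $u$ \emph{fires} if the cuts in $[u,u+\ell]$ are exactly $u_1,\ldots,u_{K'}$ and $u+\ell$. Its pieces are then short segments, and its \emph{output} $Y_{u+1}^{u+\ell}$ lies in $B_{u,\ell}$. We say that $u$ is \emph{open} if no earlier trial has fired with an output in $B_{u,\ell}$. Every exceptional position is an open trial for some choice of $\ell$ and of the class, so it is enough to count open trials.

Whether $u$ is open is determined by the cuts before $u$ and the variables $U_n$, and $\calE_r$ is also determined by the cuts before $u$. Whether $u$ fires is independent of all of these. By \eqref{pn}, it fires with probability at least
$$(r+3)^{-2(K+1)}(1-r^{-2})^L\geq\tfrac12(r+3)^{-2K-2}$$
for large $r$. Hence
\begin{equation}\label{open}\E_r\#\{\text{open trials}\}\leq2(r+3)^{2K+2}\,\E_r\#\{\text{open trials which fire}\}.\end{equation}

Let $\theta=(r+3)^{-2K-16}$. Call a trial $u$ which fires \emph{rich} if
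$$w_u(B_{u_i,j_i})\geq\theta2^rQ_{j_i}(B_{u_i,j_i})\qquad(1\leq i\leq K'),$$
and \emph{poor} otherwise. By \eqref{weights}, for every word $z$ of length at most $J$,
\begin{equation}\label{drift}w_u(z)\leq w_{u_i}(z)\leq(L+1)w_u(z).\end{equation}
A poor trial therefore has a piece which contributes more than $((L+1)\theta2^r)^{-1}$ to the sum in Lemma \ref{harmonic}. Different trials have different pieces, so
\begin{equation}\label{poor}\E_r\#\{\text{poor trials}\}\leq(L+1)J(r+3)\,\theta2^r.\end{equation}

To count the rich open trials we use Lemma \ref{cover}. Condition on all the cuts, assuming that $\calE_r$ holds, and list in increasing order the trials which fire. There are at most $2^r$ of them. If $u$ is the $t$-th, let $H_t=B_{u,\ell}$, let $Z_t$ be its output, and let $\calF_t$ be generated by $U_0,\ldots,U_{u-1}$. After the last trial we take the full $\sigma$-algebra. Then $t$ is new exactly when $u$ is open.

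Write $z\in\Ah^\ell$ as $z^1\cdots z^{K'}$ with $|z^i|=j_i$, and define
$$g_t(z)=\prod_{i=1}^{K'}\frac{w_u(z^i)}{2^{r+2}}.$$
This is non-decreasing in $t$. Its total mass is at most $1$, because $w_u(\Ah^j)\leq u+\beta^j\leq2^{r+2}$ for $j\leq J$.

Given the earlier pieces, the $i$-th piece of the output is equal to $z^i\in B_{u_i,j_i}$ with probability $w_{u_i}(z^i)/w_{u_i}(B_{u_i,j_i})$. If $u$ is rich, then \eqref{drift} and the bound $\kappa(u,\ell)\leq b$ give
$$\nu_t(z)\leq\prod_{i=1}^{K'}\frac{(L+1)\,w_u(z^i)}{\theta2^rQ_{j_i}(B_{u_i,j_i})}\leq Wg_t(z),\qquad\text{where }W=2^b\left(\frac{4(L+1)}{\theta}\right)^K.$$
So rich trials are spread. Note that $W\geq1$. Lemma \ref{cover}, with $\tau=r$, now gives
\begin{equation}\label{rich}\E_r\#\{\text{rich open trials}\}\leq(4r+2)W+2^re^{-r}\leq(4r+3)W.\end{equation}

There are $L(L+1)$ choices of $\ell$ and the class. By \eqref{open}, \eqref{poor} and \eqref{rich}, the expected number of exceptional positions is at most
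$$2L(L+1)(r+3)^{2K+2}\Big((L+1)J(r+3)\,\theta2^r+(4r+3)W\Big).$$
Since $L=\lambda r$ and $J\leq r$, the first term contributes $O(2^r(r+3)^{-9})$. For large $r$ we have $4(L+1)\leq(r+3)^2$, so $W\leq2^b(r+3)^{2K^2+18K}$. The second term therefore contributes
$$O\left(2^r(r+3)^{5+20K-38K^2}\right),$$
and the exponent is at most $-13$ for every $K\geq1$.
\end{proof}

\subsection{Analysis of the greedy phrases}

We say that the phrase occupying $(u,u+\ell]$ belongs to epoch $r$ if $u\in I_r$. We call it \emph{normal} if $u$ is not exceptional and $u+\ell$ is not a cut.

\begin{prop}\label{phrases}
Assume that almost surely $\calE_r$ holds for all large $r$. Then almost surely the following hold for all large $r$.
\begin{enumerate}
\item Each $u\in I_r$ is followed by a cut within distance $r^4$. In particular, every phrase in epoch $r$ has length at most $r^4$ and costs at most $r+O(\log r)$ bits.
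\item At most $7\cdot2^rr^{-2}$ phrases in epoch $r$ are not normal.
\item Every normal phrase $(u,u+\ell]$ in epoch $r$ satisfies $\ell\geq L$ or $\kappa(u,\ell+1)>b$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{pn}, the probability that some $u\in I_r$ is not followed by a cut within distance $r^4$ is at most $2^r\exp(-r^4/(r+3)^2)$. This is summable, so the first claim follows from the Borel--Cantelli lemma and \eqref{bits}.

The number of cuts in $[2^r,2^{r+2})$ has mean and variance at most $3\cdot2^rr^{-2}$. By Chebyshev's inequality and the Borel--Cantelli lemma it is eventually at most $6\cdot2^rr^{-2}$. By Proposition \ref{exceptional} and Markov's inequality, the probability that $\calE_r$ holds and more than $2^rr^{-2}$ positions in $I_r$ are exceptional is $O(r^{-7})$. This gives the second claim.

Finally, suppose that a normal phrase has $\ell<L$ and $\kappa(u,\ell+1)\leq b$. As $u$ is not exceptional, some word of $B_{u,\ell+1}$ occurs in $Y_1^u$. As $u+\ell$ is not a cut, a phrase of length $\ell+1$ was allowed. This contradicts the choice of $\ell$ in step 1.
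\end{proof}

\section{The compression rate}\label{rate}

\subsection{Proof of Theorem \ref{individual}}

We take $J=J(2^r)$, so that $K$ is bounded. For later use, we note that the proof uses only the hypothesis of Proposition \ref{phrases} and the condition
\begin{equation}\label{Kcond}K^2\log r=o(r).\end{equation}

Fix positive integers $k$ and $\lambda$, and $\eta\in(0,1)$. By compactness of the simplex, there is a finite set $\mathcal G$ of strictly positive probability vectors on $\Ah^k$ such that every probability vector $q$ satisfies $(1-\eta)q\leq q'$ for some $q'\in\mathcal G$.

Given $q'\in\mathcal G$, let $Q_j$ be the law of the following random word of length $j$. Choose $i$ uniformly from $\{0,\ldots,k-1\}$ and let the first $\min(i,j)$ letters be uniform. Follow them by as many independent blocks of law $q'$ as will fit, and let the remaining letters be uniform. Almost surely, the conclusions of Proposition \ref{phrases} hold for all of these finitely many families $(Q_j)$.

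Now fix $N$, an offset $s$ and $q'\in\mathcal G$. If $i$ lies in one of the blocks $(v,v+k]$ which appear in $F_N(k,s,q')$, put $c_i=-\frac1k\log q'(B_{v,k})$; otherwise put $c_i=0$. The $c_i$ are non-negative, they are bounded by a constant depending only on $\mathcal G$, and they sum to $F_N(k,s,q')$. All estimates below are uniform in $N$, $s$ and $q'$.

Any interval $(v,v+j]\subseteq(0,N]$ consists of some of these blocks together with fewer than $2k$ other positions. We obtain a word of $B_{v,j}$ by using any word from the ball of each block, and letters of distortion zero in the other positions. With probability at least $1/k$ the blocks in the definition of $Q_j$ are correctly aligned. Hence
$$-\log Q_j(B_{v,j})\leq\sum_{i=v+1}^{v+j}c_i+\log k+2k\log\beta.$$

Consider a normal phrase $(u,u+\ell]$ in epoch $r$ with $u+\ell<N$. If $\ell<L$, then part 3 of Proposition \ref{phrases} and \eqref{Kcond} give
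$$\sum_{i=u+1}^{u+\ell}c_i\geq\kappa(u,\ell+1)-O(K)\geq r-o(r).$$
If $\ell\geq L$ then $\ell/\lambda\geq r$. In either case, by part 1 of the proposition, the phrase costs at most
$$(1+o(1))\sum_{i=u+1}^{u+\ell}\left(c_i+\frac1\lambda\right)$$
bits, where $o(1)$ tends to zero as $r\to\infty$.

By parts 1 and 2, the phrases in epoch $r$ which are not normal cost $O(2^r/r)$ bits in total. A phrase ending exactly at $N$ costs $O(\log N)$ bits, and the finitely many early epochs cost a finite amount. Summing over the epochs,
$$\Lambda_N\leq F_N(k,s,q')+N/\lambda+o(N).$$
If $(1-\eta)q\leq q'$ then $F_N(k,s,q')\leq F_N(k,s,q)-N\log(1-\eta)$. Therefore, almost surely,
$$\limsup_{N\to\infty}\frac{\Lambda_N}N\leq\limsup_{N\to\infty}\frac1N\min_s\inf_qF_N(k,s,q)+\frac1\lambda-\log(1-\eta).$$
Let $\lambda\to\infty$ and $\eta\to0$ along sequences, and take the infimum over $k$.\qed

\subsection{Proof of Theorem \ref{ergodic}}

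We use two known facts about a stationary ergodic source on a finite alphabet.

The first is the source coding theorem (\cite[Section 9.8]{Gallager}), combined with the continuity of the convex function $R$ at $D>0$. For every $\epsilon>0$ there are $k_0$ and a set $\mathcal C\subseteq\Ah^{k_0}$ with
$$\log|\mathcal C|\leq k_0(R(D)+\epsilon),\qquad\E\min_{z\in\mathcal C}\rho(X_1^{k_0},z)<k_0D.$$

The second is Kieffer's almost sure converse \cite{Kieffer}. Suppose that for each $N$ we are given a map from $A^N$ to $\Ah^N$ with distortion always at most $ND$, and a prefix-free binary code for its values. Then the number of bits assigned to $X_1^N$, divided by $N$, has lower limit at least $R(D)$ almost surely.

For the upper bound, by Theorem \ref{individual} and Fubini's theorem it is enough to show that $R(X,D)\leq R(D)$ almost surely. Fix $\epsilon$, $k_0$ and $\mathcal C$ as above, and let $d_i=\min_{z\in\mathcal C}\rho(X_{i+1}^{i+k_0},z)$. For $k>2k_0$, let $q$ be the law of the following random word of length $k$. With probability $\frac12$ it is uniform. Otherwise choose an offset uniformly from $\{0,\ldots,k_0-1\}$, fill the complete blocks of length $k_0$ at this offset with independent uniform elements of $\mathcal C$, and let the remaining letters be uniform.

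By the ergodic theorem, with probability tending to $1$ as $k\to\infty$ we have $\sum_{i=0}^{k-k_0}d_i\leq k_0kD$. On this event there is an offset whose blocks can be reproduced from $\mathcal C$ with total distortion at most $kD$, and so
$$q(B(X_1^k))\geq(2k_0)^{-1}\beta^{-2k_0}|\mathcal C|^{-k/k_0}.$$
In all cases $q(B(X_1^k))\geq\frac12\beta^{-k}$. Hence we can fix $k$ so large that
$$\E\left[-\log q(B(X_1^k))\right]\leq k(R(D)+2\epsilon).$$
By the ergodic theorem again, almost surely,
$$\frac1N\min_sF_N(k,s,q)\leq\frac1{kN}\sum_{i=0}^{N-k}-\log q(B_{i,k})\leq R(D)+2\epsilon+o(1).$$
Letting $\epsilon\to0$ gives the upper bound.

For the lower bound, condition on the cuts and the variables $U_n$. If $N$ is a cut then $Y_1^N$ is a function of $X_1^N$ with distortion at most $ND$. The first $\Lambda_N$ bits describe it, and these descriptions form a prefix-free set because the decoder can stop after producing $N$ letters. Using any admissible code for the other values of $N$, Kieffer's converse gives $\liminf\Lambda_N/N\geq R(D)$ along the cuts. (If a reproduction has several descriptions, we apply the converse to the shortest.) As $\Lambda_N$ is non-decreasing and the ratio of consecutive cuts tends to $1$, the same holds along all integers.\qed

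\subsection{Proof of Theorem \ref{plain}}

For large $r$ take $J=\lfloor r/(\log r)^2\rfloor$. Then $K=O((\log r)^2)$, so \eqref{Kcond} holds. For each $\hat a\in\Ah$ choose $f(\hat a)\in A$ with $B(f(\hat a))=\{\hat a\}$.

Say that $z\in\Ah^J$ is \emph{forced} at $v$ if $v,v+1,\ldots,v+J$ are all cuts and $X_{v+i}=f(z_i)$ for $1\leq i\leq J$. Each of these letters is then a phrase, so $Y_{v+1}^{v+J}=z$. Let $\calE_r$ be the event that every $z\in\Ah^J$ is forced at some $v$ with $v+J<2^r$. Given $X$, this event is determined by the cuts before $2^r$. When it holds, every word of length at most $J$ occurs in $Y_1^{2^r}$.

The interval $[1,2^r)$ contains at least $2^r/(2r)$ disjoint blocks of $J+1$ positions. Conditionally on the source and the cuts before it, each block forces a given $z$ with probability at least
$$\left(\delta(r+3)^{-2}\right)^{J+1}=2^{-o(r)}.$$
So $\pr(\calE_r^c)\leq\beta^J\exp(-2^{r-o(r)})$, which is summable. By Fubini's theorem, the hypothesis of Proposition \ref{phrases} holds for almost every realisation of $X$. The proofs of Theorems \ref{individual} and \ref{ergodic} now apply without change.\qed

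\subsection{Proof of Theorem \ref{redundancy}}

Write $R=R(P,D)$. We take $J=J(2^r)$ and $\lambda\geq2/R$, so that $K$ is bounded and $b=r-O(\log r)$. Let $Q_j$ be the law of a word obtained by choosing a type uniformly, and then a word of that type uniformly. For $a\in A^j$ with type $P_a$ we have the standard estimate
\begin{equation}\label{types}-\log Q_j(B(a))\leq jR(P_a,D)+O(\log(j+1)).\end{equation}

To see this, take a joint law which attains $R(P_a,D)$. For each source letter, round its entries down to multiples of $1/j$, and add the remainder to an entry of distortion zero. This gives a joint type with first marginal $P_a$ and distortion at most $D$. Its entries have changed by $O(1/j)$, so its mutual information $I$ is at most $R(P_a,D)+O(j^{-1}\log(j+1))$. By the usual bounds on the sizes of type classes (\cite[Chapter 2]{CK}), the words having this joint type with $a$ have total $Q_j$-probability at least $2^{-jI}(j+1)^{-O(1)}$, and \eqref{types} follows.

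Since $R(\cdot,D)$ is bounded and is twice differentiable at $P$, there are a function $\gamma$ on $A$ and a constant $C_0$ such that $\sum_aP(a)\gamma(a)=R$ and
\begin{equation}\label{taylor}R(P',D)\leq\sum_{a\in A}P'(a)\gamma(a)+C_0\|P'-P\|^2\end{equation}
for all laws $P'$.

Call $u\in I_r$ \emph{regular} if every subword $a$ of $X_{u+1}^{u+r^4+1}$ satisfies
$$|a|\,\|P_a-P\|^2\leq C_1\log r.$$
By Hoeffding's inequality we can choose $C_1$ so that $u$ is regular with probability at least $1-r^{-8}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely at most $2^rr^{-6}$ positions in $I_r$ are not regular, for all large $r$.

For a phrase $(u,u+\ell]$ in epoch $r$ let $\Gamma=\sum_{i=u+1}^{u+\ell}\gamma(X_i)$, and define its \emph{excess} to be the positive part of its cost in bits minus $\Gamma$. If $u$ is regular then
\begin{equation}\label{Gamma}\Gamma\geq\ell R-O\big(\sqrt{\ell\log r}\big).\end{equation}
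We use Proposition \ref{phrases} to bound the total excess in each of three cases.

If $u$ is not regular, the excess is $O(r^4)$. These phrases contribute $O(2^rr^{-2})$.

If $u$ is regular but the phrase is not normal, then \eqref{Gamma} gives $\Gamma\geq-O(\log r)$, so the excess is $O(r)$. These phrases contribute $O(2^r/r)$.

Now suppose that $u$ is regular and the phrase is normal. If $\ell\geq L$ then \eqref{Gamma} gives $\Gamma\geq\ell R/2\geq r$ for large $r$. If $\ell<L$, we apply \eqref{types} and \eqref{taylor} to each of the boundedly many pieces of $(u,u+\ell+1]$, and obtain
$$b<\kappa(u,\ell+1)\leq\Gamma+O(\log r).$$
In both cases $\Gamma\geq r-O(\log r)$, so the excess is $O(\log r)$. As $\gamma$ is bounded, the length of such a phrase is at least a constant multiple of $r$. There are therefore $O(2^r/r)$ of them, and they contribute $O(2^rr^{-1}\log r)$.

The last phrase counted in $\Lambda_N$ ends within $O((\log N)^4)$ of $N$. Summing over the epochs, we find that almost surely, for all large $N$,
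$$\Lambda_N\leq\sum_{i=1}^N\gamma(X_i)+O\left(\frac{N\log\log N}{\log N}\right),$$
with a deterministic implied constant. By the law of the iterated logarithm the sum is $NR+O(\sqrt{N\log\log N})$, which completes the proof.\qed

\end{document}
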